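\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{hyp}{Assumption}
\newtheorem{rk}{Remark}
\newtheorem{ex}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Proving the amoeba formula for non-Hermitian lattices\\ with generic open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The amoeba formula of Wang, Song and Wang predicts the density of states of a non-Hermitian lattice Hamiltonian with generic open boundaries in any dimension. It says that the logarithmic potential of this density is the minimum of the Ronkin function of the characteristic polynomial. We prove the formula for finite-range Hamiltonians with any number of bands, under three kinds of generic perturbation: random short-range boundary conditions, on-site disorder in a thin shell, and vanishingly weak complex on-site disorder in the bulk. The limit depends neither on the shape of the sample nor on the law of the disorder. The proof uses a regularized edge index for the chiral Hermitization of the finite sample, together with an inequality for stable polynomials which shows that local disorder saturates the bound given by imaginary gauge transformations.
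\end{abstract}

\section{Introduction}

A lattice Hamiltonian with gain, loss or non-reciprocal hopping can have very different spectra with periodic and with open boundary conditions. This is the non-Hermitian skin effect \cite{YW}. In one dimension the open spectrum is described by the generalized Brillouin zone \cite{YW,YM}, whose mathematical content goes back to the work of Schmidt and Spitzer, Hirschman, and Widom on banded Toeplitz matrices \cite{SS,Hirschman,Widom}. In higher dimension the effect is widespread and can depend on the shape of the sample \cite{ZYF}, and there is no comparable theorem.

Wang, Song and Wang \cite{WSW} conjectured that a universal density of states nevertheless exists for generic boundaries, and expressed it through the Ronkin function of $\det(E-h(z))$, where $h$ is the Bloch Hamiltonian. Their evidence is numerical, together with an argument based on Szeg\H o's theorem. That theorem needs a symbol which is invertible on some torus, so it does not reach the energies inside the spectrum. Some genericity is necessary: clean polygons can have other limits, for which the amoeba potential is only an upper bound \cite{XXH}. The closest rigorous results that we know concern different situations. For dimer models the determinant is a sum of terms of equal sign, and the Ronkin function appears through a variational principle \cite{CKP,KOS}. Disordered chains are treated by transfer matrices \cite{GK}. Toeplitz matrices perturbed by a full random matrix lose their locality and recover the \emph{periodic} spectrum \cite{BPZ,SV}.

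In this paper we prove the amoeba formula in every dimension, for three classes of generic short-range perturbations. To our knowledge it had not been proved in dimension $d\ge2$ for any such class. For random boundary couplings we also find how the limit depends on their decay rate: it interpolates between the periodic spectrum and the amoeba spectrum. Remark~\ref{rk:open} describes two variants of the conjecture that we do not settle.

Our edge index is a variant of that of Jezequel, Tauber and Delplace \cite{JTD}. They regularize the spectral functions of a finite open chiral chain at an energy scale $\delta$, and obtain an edge index which equals a bulk index in the same sample. We apply a similar regularization to the Hermitization of $E-H$, which is chiral but in general gapless. The edge index is then the derivative of a regularized determinant with respect to an imaginary gauge transformation, and its bulk counterpart is the gradient of the Ronkin function. To remove the regularization we adapt the capacity method of Gurvits \cite{Gurvits}, in a form close to the inequalities of \cite{AO,StV}.

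Section 2 gives the setting, the results and a solvable example. Section 3 deduces the theorems from several intermediate statements, which are proved in Section 4.

\section{Setting and main results}

\subsection{Non-Hermitian lattices with open boundaries}

Let $d,N\ge1$. The Hamiltonian $H$ acts on $\ell^2(\Z^d)\otimes\C^N$ by $H_{x,y}=h_{x-y}$. The $h_v$ are arbitrary $N\times N$ matrices, which vanish for $|v|>r$. Here $r\geq1$ is an integer and $|\cdot|$ is the Euclidean norm. The Bloch Hamiltonian is $h(z)=\sum_v h_vz^v$. Matrix indices are pairs $u=(x,a)$ of a site and an orbital, and a set of sites used as an index set includes all its orbitals. We write $H_X$ for the restriction of $H$ to $X\subset\Z^d$.

The shape of the sample is a bounded open set $\Omega\subset\R^d$ with Lipschitz boundary and $0\in\Omega$. The sample and its boundary layer are
\[
\Lambda=L\Omega\cap\Z^d,\qquad W=\{x\in\Lambda:\operatorname{dist}(x,\Z^d\setminus\Lambda)\le r\},
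\]
so that $|\Lambda|\sim|\Omega|L^d$ and $|W|=O(L^{d-1})$. We study $H_\Lambda+V$, where $V$ is built from independent copies $\xi_{uv}$ of a random variable $\xi$.

\begin{hyp}\label{hyp:law}
$|\xi|\le1$ and $\inf_{c\in\C}\EE\log|\xi-c|>-\infty$.
\end{hyp}

Any bounded density on $[-1,1]$ or on the unit disc qualifies. The next assumption is needed only for on-site disorder.

\begin{hyp}\label{hyp:conn}
$d\ge2$, and every vector of $\Z^d$ is a sum of vectors $v$ with $h_v\ne0$.
\end{hyp}

\begin{ex}\textit{Hatano--Nelson models:}
Take $N=1$ and $d\ge2$, with nonzero and possibly unequal amplitudes for all $2d$ nearest-neighbor hops, and arbitrary further hops of finite range. Assumption~\ref{hyp:conn} holds, and so does the last hypothesis of Theorem~\ref{thm:boundary} below.
\end{ex}

\subsection{The amoeba formula}

Let $\nu_L$ be the normalized eigenvalue counting measure of $H_\Lambda+V$. Then $\nu_L=\frac1{2\pi N}\Delta U_L$, where
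\[
U_L(E)=\frac1{|\Lambda|}\log|\det(E-H_\Lambda-V)|,\qquad E\in\C .
\]

\begin{Definition}
The Ronkin function is
\[
R_E(\mu)=\int_{[0,2\pi]^d}\log\big|\det\big(E-h(e^{\mu+ik})\big)\big|\,\frac{dk}{(2\pi)^d},\qquad\mu\in\R^d .
\]
The amoeba potential and its restricted version are
\[
\varphi(E)=\inf_{\mu\in\R^d}R_E(\mu),\qquad \varphi_K(E)=\min_{|\mu|\le K}R_E(\mu).
\]
We set $\nu=\frac1{2\pi N}\Delta\varphi$ and $\nu^K=\frac1{2\pi N}\Delta\varphi_K$.
\end{Definition}

We call $E$ \emph{regular} if $\det(E-h(z))$ is not identically zero in $z$. This excludes at most $N$ energies. For regular $E$ the function $R_E$ is finite and convex. It satisfies $R_E(\mu)\ge\log|c|+\mu\cdot w$ whenever $cz^w$ is the term of $\det(E-h(z))$ at a vertex of its Newton polytope \cite{PR}.

The conjecture of \cite{WSW} is that $\nu_L\to\nu$ for generic open boundaries. We measure convergence on an arbitrary disc $B\subset\C$ by $\|g\|_B=\EE\int_B|g(E)|\,d^2E$. Convergence of $U_L$ in these norms implies weak convergence of $\nu_L$ in probability.

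\begin{Theorem}[Random boundary conditions]\label{thm:boundary}
Suppose Assumption~\ref{hyp:law} holds. Fix $K>0$ and let $\varepsilon=\varepsilon_L\in(0,1]$ satisfy $\log\varepsilon_L=o(L)$. Put
\[
V_{uv}=\varepsilon\,e^{-K|x-y|}\,\xi_{uv}\qquad\text{for }u=(x,a),\ v=(y,b),\ x,y\in W,
\]
and $V_{uv}=0$ otherwise. Then
\[
\lim_{L\to\infty}\|U_L-\varphi_K\|_B=0 ,
\]
so that $\nu_L\to\nu^K$. Moreover $\nu^K\to\nu$ weakly as $K\to\infty$.

Suppose that $0$ is interior to the convex hull of $\{v:h_v\ne0\}$ and that $h_v$ is invertible at each vertex of this hull. Then $\varphi_K=\varphi$ for all $K$ above a constant $K_0(h)$.
\end{Theorem}

The perturbation lives on a layer of fixed width, and its strength may tend to zero at any subexponential rate. For $N=1$ the invertibility condition is automatic. The second theorem concerns purely on-site disorder. For $N=1$ this is a random potential.

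\begin{Theorem}[On-site disorder]\label{thm:onsite}
Suppose Assumptions~\ref{hyp:law} and \ref{hyp:conn} hold, and let $\varepsilon\in(0,1]$. Put $V_{uv}=\varepsilon\xi_{uv}$ if $u$ and $v$ belong to the same site of a set $X\subset\Lambda$, and $V_{uv}=0$ otherwise.
\begin{enumerate}
\item[(a)] If $\Omega$ is convex and $X$ is the shell $W_\eta=\Lambda\setminus(1-\eta)L\Omega$, then
\[
\lim_{\eta\to0}\ \limsup_{L\to\infty}\|U_L-\varphi\|_B=0 .
\]
\item[(b)] If $X=\Lambda$ and the law of $\xi$ is invariant under rotations of $\C$, then
\[
\lim_{\varepsilon\to0}\ \limsup_{L\to\infty}\|U_L-\varphi\|_B=0 .
\]
\end{enumerate}
\end{Theorem}

By a diagonal argument, (a) gives $\nu_L\to\nu$ for shells of some width $o(L)$, which contain a vanishing fraction of the sites.

\begin{rk}\textit{What remains open:}\label{rk:open}
We do not treat a clean disc, or on-site disorder confined to a layer of \emph{fixed} width. The formula is expected in both cases \cite{WSW}. Theorem~\ref{thm:boundary} has fixed width but uses the exponentially small long couplings, whereas Theorem~\ref{thm:onsite}(a) is on-site but uses a growing width.
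\end{rk}

\subsection{Regularized determinants and the edge index}

For a square matrix $A$ and diagonal matrices $Y,Z\ge0$, let
\[
\mathsf H=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad
\mathsf C=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}Y&0\\0&Z\end{pmatrix}.
\]
The Hermitian matrix $\mathsf H$ anticommutes with the chirality $\mathsf C$. The matrix $\Gamma$ is a regularization which may depend on position.

\begin{Definition}
Set $Q(A;Y,Z)=\det(\Gamma+i\mathsf H)$. For $\delta>0$ and a set of sites $X$, put
\[
F_\delta(A)=\tfrac12\log Q(A;\delta,\delta)=\tfrac12\log\det(\delta^2+A^*A),\qquad
D_X(A)=\tfrac12\log Q(A;1_X,1_X).
\]
When $Q\ne0$, the edge index associated with a real function $\theta$ of the sites is
\[
\mathcal I(\theta)=\Tr\big(\mathsf C\,\theta\,\Gamma(\Gamma+i\mathsf H)^{-1}\big).
\]
\end{Definition}

For $\Gamma=\delta$ one has $\mathcal I(\theta)=\Tr(\mathsf C\theta(1-S^2))$ with $S=\mathsf H(\delta^2+\mathsf H^2)^{-1/2}$. This is the edge index of \cite{JTD}, with a different smooth sign function in place of $\tanh(\mathsf H/\delta)$.

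A real function $p$ of the sites defines the imaginary gauge transformation $A_p=e^pAe^{-p}$. We write $A[I^c,J^c]$ for $A$ with the rows $I$ and the columns $J$ deleted, and we set $p(I)=\sum_{(x,a)\in I}p(x)$ and $Y^I=\prod_{u\in I}Y_u$.

\begin{prop}\label{prop:finite}
One has
\begin{equation}\label{eq:minors}
Q(A_p;Y,Z)=Q(A;e^{-2p}Y,e^{2p}Z)=\sum_{|I|=|J|}Y^IZ^Je^{2p(J)-2p(I)}\,\big|\det A[I^c,J^c]\big|^2 .
\end{equation}
In particular $Q$ is nondecreasing in $Y$ and $Z$. If $Q\neq0$, the function $p\mapsto\frac12\log Q(A_p;Y,Z)$ is convex, and its derivative in the direction $\theta$ is the edge index $\mathcal I(\theta)$ of $A_p$.
\end{prop}

Thus $D_X(A_p)$ depends only on the values of $p$ on $X$. From now on $A=E-H_\Lambda$ in all asymptotic statements. The following bulk-edge correspondence needs no spectral gap.

\begin{prop}\label{prop:BEC}
Let $E$ be regular, let $R_E$ be differentiable at $\mu$, and let $\psi\in C^1(\R^d)$. Let $\mathcal I_L$ be the edge index of $A_{\mu\cdot x}$ with $Y=Z=1_W$ and $\theta(x)=\psi(x/L)$. Then
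\[
\lim_{L\to\infty}L^{1-d}\,\mathcal I_L=\int_\Omega\nabla R_E(\mu)\cdot\nabla\psi .
\]
\end{prop}

By the divergence theorem, the density of the edge index on $\partial\Omega$ is the normal component of $\nabla R_E(\mu)$. At a smooth minimum of $R_E$ it vanishes on every part of the boundary.

\paragraph{Sketch of the proof.}
The determinant is gauge invariant, while $F_\delta$ is insensitive to the boundary. Comparing them in the best linear gauge gives $U_L\le\varphi_K+o(1)$. The difficulty is the lower bound, because $A$ may have $O(L^{d-1})$ singular values of size $e^{-cL}$, which is enough to change $U_L$.

We show that disorder raises the determinant to the infimum of $D_W(A_p)$ over a class of gauges $p$, which need not be linear. This function of $p$ is convex, and its derivative is the edge index. Proposition~\ref{prop:BEC} therefore gives its tangent planes at linear gauges, and these show that nonlinear gauges gain nothing at order $L^d$.

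\subsection{A solvable example}

Take $h(z)=\diag(z_1,z_1^{-1})$, a limiting case of the critical skin effect \cite{LLMG}. The clean matrix $H_\Lambda$ is nilpotent, so its spectrum is $\{0\}$. On the other hand
\[
R_E(\mu)=\max(\log|E|,\mu_1)+\max(\log|E|,-\mu_1),
\]
so $\varphi_K=\varphi=2\max(\log|E|,0)$. By Theorem~\ref{thm:boundary}, a boundary perturbation as small as $e^{-\sqrt L}$ moves all but $o(L^d)$ eigenvalues close to the unit circle.

For the single band $h(z)=z_1$ one finds $\varphi_K=\max(\log|E|,-K)$. The measure $\nu^K$ is uniform on the circle of radius $e^{-K}$. It approaches the periodic spectrum as $K\to0$ and the open one as $K\to\infty$.

\section{Proof of the main theorems}

\subsection{Proof of Proposition~\ref{prop:finite}}

Expand $\det(\Gamma+i\mathsf H)$ in the diagonal entries of $\Gamma$. The coefficient of $Y^IZ^J$ is a principal minor of $i\mathsf H$. It vanishes unless $|I|=|J|$, and then equals $|\det A[I^c,J^c]|^2$. Replacing $A$ by $A_p$ multiplies $\det A[I^c,J^c]$ by $e^{p(J)-p(I)}$. This proves \eqref{eq:minors}.

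The logarithm of a positive combination of exponentials of linear forms is convex. Finally, changing $p$ by $t\theta$ has the same effect as replacing $\Gamma$ by $e^{2t\mathsf C\theta}\Gamma$, and Jacobi's formula gives the derivative. \qed

\subsection{Preliminary results}

Two consequences of \eqref{eq:minors} will be used repeatedly. For $0<\delta\le1$,
\begin{equation}\label{eq:DF}
D_X(A)\le F_\delta(A)+N|X|\log(1/\delta),\qquad
\tfrac12\log Q(A;\delta1_X,\delta1_X)\ge D_X(A)-N|X|\log(1/\delta).
\end{equation}
If $D_X(A)$ is finite, then
\begin{equation}\label{eq:Lip}
|D_X(A_p)-D_X(A_q)|\le N|X|\,\max_X|p-q| .
\end{equation}

\paragraph{Bulk estimates.}
The regularization makes the determinant stable under perturbations of small rank or small norm.

\begin{Lemma}\label{lem:rank}
For square matrices $A,A'$ one has $|F_\delta(A+A')-F_\delta(A)|\le\rank(A')\log(1+\|A'\|/\delta)$.
\end{Lemma}

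\begin{proof}
The number $e^{F_\delta(A)}$ is the product of the singular values of $T=\binom\delta A$, and $T$ has a left inverse $T^+$ of norm at most $1/\delta$. Replacing $A$ by $A+A'$ replaces $T$ by $(1+G)T$, where $G=\binom0{A'}T^+$. At most $\rank A'$ singular values of $1+G$ exceed $1$, and none exceeds $1+\|A'\|/\delta$. This gives one inequality, and the other follows by symmetry.
\end{proof}

Put $a(\zeta)=E-h(e^\zeta)$ and
\[
R_E^\delta(\mu)=\int_{[0,2\pi]^d}F_\delta\big(a(\mu+ik)\big)\frac{dk}{(2\pi)^d}.
\]
This function is continuous, and it decreases to $R_E(\mu)$ as $\delta\downarrow0$. For $f\in C^1(\R^d)$ write $p_f(x)=Lf(x/L)$.

\begin{prop}\label{prop:szego}
Let $E$ be regular. As $L\to\infty$:
\begin{enumerate}
\item[(i)] $L^{-d}F_\delta(A_{p_f})\to\int_\Omega R^\delta_E(\nabla f)$ for each $\delta>0$;
\item[(ii)] $\limsup L^{-d}D_W(A_{p_f})\le\int_\Omega R_E(\nabla f)$;
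\item[(iii)] $L^{-d}D_W(A_{\mu\cdot x})\to|\Omega|R_E(\mu)$ for each $\mu\in\R^d$.
\end{enumerate}
\end{prop}

\paragraph{Nonlinear gauges.}
The next two statements say that nonlinear gauges do not improve on linear ones.

\begin{prop}\label{prop:lipschitz}
Let $E$ be regular and $K>0$. With the infimum taken over $K$-Lipschitz functions $p$ on $W$,
\[
\liminf_{L\to\infty}L^{-d}\inf_pD_W(A_p)\ge|\Omega|\varphi_K(E).
\]
\end{prop}

\begin{prop}\label{prop:shell}
Suppose Assumption~\ref{hyp:conn} holds and $\Omega$ is convex. Fix a regular $E$, $\eta\in(0,1)$ and $M>0$. Let $L\to\infty$ through values for which
\begin{equation}\label{eq:core}
|\det(E-H_{\Lambda\setminus W_\eta})|\ge e^{-ML^d}.
\end{equation}
Then, with the infimum taken over all real functions $p$,
\[
\liminf L^{-d}\inf_pD_{W_\eta}(A_p)\ge(1-\eta/2)^d\,|\Omega|\,\varphi(E).
\]
\end{prop}

\paragraph{From gauges to disorder.}
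A polynomial is multi-affine if it has degree at most one in each variable. We write it as $P(\xi)=\sum_Sc_S\xi^S$ and put $\|P\|^2=\sum_S|c_S|^2$. The following inequality holds for every square matrix $A$.

\begin{prop}\label{prop:duality}
Let $\mathcal E$ be a set of pairs of indices $e=(u,v)$, with weights $\sigma_e>0$. Consider the multi-affine polynomial
\[
P(\xi)=\det\Big(A-\sum_{e\in\mathcal E}\sigma_e\xi_e|u\rangle\langle v|\Big).
\]
For $0<\tau\le1$,
\[
\|P\|^2\ge(1+\tau)^{-|\mathcal E|}\inf\big\{Q(A;Y,Z):\ Y,Z\ge0,\ Y_uZ_v\ge\tau^2\sigma_e^2\ \text{ for all }e=(u,v)\in\mathcal E\big\}.
\]
\end{prop}

\begin{Lemma}\label{lem:anti}
Let $P$ be multi-affine in $m\geq1$ independent copies of $\xi$, with total degree at most $n$. Under Assumption~\ref{hyp:law} there is a constant $C$, depending only on the law of $\xi$, such that
\[
\EE\log|P|\ge\log\|P\|-C\min\big(m,\ n\log(2m)\big).
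\]
If the law is rotation invariant, then also $\EE\log|P|\ge\log|c_S|-C|S|$ for every $S$.
\end{Lemma}

\begin{proof}
Distinguishing the cases $|\alpha|\ge2|\beta|$ and $|\alpha|<2|\beta|$ gives
\[
\EE\log|\alpha+\beta\xi|\ge\log\max(|\alpha|,|\beta|)-C .
\]
Integrating one variable at a time yields $\EE\log|P|\ge\log|c_S|-Cm$ for every $S$. Since $\max|c_S|\ge2^{-m/2}\|P\|$, this proves the bound with $m$.

For the other bound choose $S$ maximizing $|c_S|(4m)^{|S|}$. There are at most $(m+1)^n$ monomials, so $|c_S|\ge(4m)^{-n}(m+1)^{-n/2}\|P\|$. Fix the variables outside $S$. The coefficient of $\xi^S$ becomes $\sum_{T\supset S}c_T\xi^{T\setminus S}$, whose modulus is at least
\[
|c_S|\big(2-(1+\tfrac1{4m})^m\big)\ge|c_S|/2 .
\]
Now apply the first argument to the $|S|\le n$ remaining variables.

For a rotation-invariant law, Jensen's formula gives $\EE\log|\alpha+\beta\xi|\ge\max(\log|\alpha|,\log|\beta|-C)$. Only the variables in $S$ then cost a constant.
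\end{proof}

\subsection{Proof of Theorem~\ref{thm:boundary}}

Fix a regular $E$, and put $n=N|W|=O(L^{d-1})$.

For the upper bound let $|\mu|\le K$. The matrix $V_{\mu\cdot x}$ has rank at most $n$ and entries bounded by $1$, so its norm is at most $n$. Gauge invariance of the determinant and Lemma~\ref{lem:rank} give
\begin{equation}\label{eq:upper}
\log|\det(A-V)|\le F_\delta(A_{\mu\cdot x}-V_{\mu\cdot x})\le F_\delta(A_{\mu\cdot x})+n\log(1+n/\delta).
\end{equation}
Apply Proposition~\ref{prop:szego}(i), let $\delta\downarrow0$, and minimize over $\mu$. We obtain $U_L(E)\le\varphi_K(E)+o(1)$, uniformly in the disorder.

For the lower bound apply Proposition~\ref{prop:duality} to all $n^2$ pairs of indices in $W$, with $\sigma_{uv}=\varepsilon e^{-K|x-y|}$ and $\tau=n^{-2}$. Let $Y,Z$ satisfy its constraints, and put $\delta=\tau\varepsilon$. The function
\[
p(x)=\min_{v=(y,b),\ y\in W}\Big(\tfrac12\log\frac{Z_v}\delta+K|x-y|\Big)
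\]
is $K$-Lipschitz. By construction $Z\ge\delta e^{2p}$ on $W$, and the constraints give $Y\ge\delta e^{-2p}$ on $W$. By \eqref{eq:minors} and \eqref{eq:DF},
\[
\tfrac12\log Q(A;Y,Z)\ge D_W(A_p)-n\log(1/\delta)=D_W(A_p)-o(L^d).
\]
Since $(1+\tau)^{n^2}\le e$, Proposition~\ref{prop:lipschitz} yields $\log\|P\|\ge|\Lambda|\varphi_K(E)-o(L^d)$ for $P=\det(A-V)$. This polynomial has degree at most $n$, so Lemma~\ref{lem:anti} costs only $O(n\log n)=o(L^d)$. Hence $\EE U_L(E)\ge\varphi_K(E)-o(1)$. Together with the upper bound this shows that $\EE|U_L(E)-\varphi_K(E)|\to0$.

The norm of $H_\Lambda+V$ is bounded independently of $L$ and of the disorder. Since $U_L(E)=N\int\log|E-\lambda|\,d\nu_L(\lambda)$, it follows that
\begin{equation}\label{eq:L2}
\sup_BU_L\le C_B,\qquad\int_B|U_L|^2\le C_B .
\end{equation}
By Fatou's lemma $\varphi_K\in L^2(B)$, and uniform integrability gives $\|U_L-\varphi_K\|_B\to0$. The constants in \eqref{eq:L2} are uniform for $K\ge1$, and $\varphi_K\downarrow\varphi$. Therefore $\varphi\in L^2(B)$ and $\varphi_K\to\varphi$ in $L^1(B)$, so $\nu^K\to\nu$.

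It remains to prove the last assertion. If $v$ is a vertex of the hull, then $\det(-h_v)z^{Nv}$ is a vertex term of $\det(E-h(z))$ for every $E$. Hence $R_E(\mu)\ge c|\mu|-C$, with $c>0$ and $C$ independent of $E$. For $|E|\le1+\sum_v\|h_v\|$ the value $R_E(0)$ is uniformly bounded above, so all minimizers lie in a fixed ball. For larger $|E|$, the function $\Tr\log(1-h(z)/E)$ is holomorphic near the unit torus. Then $R_E$ is constant near $0$, and $0$ is a minimizer by convexity. \qed

\subsection{Proof of Theorem~\ref{thm:onsite}}

The bounds \eqref{eq:L2} still hold, and $\varphi\in L^2(B)$ by the previous proof. Because $|g|=2g_+-g$, it suffices to bound $\EE\int_B(U_L-\varphi)_+$ from above and $\int_B\EE U_L$ from below.

\paragraph{Upper bounds.}
Now $V$ commutes with all gauge transformations, and $\|V\|\le N\varepsilon$. As in \eqref{eq:upper}, for regular $E$ and uniformly in the disorder,
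\[
\limsup_{L\to\infty}U_L(E)\le\inf_{\mu,\delta}\big[R_E^\delta(\mu)+N\kappa\log(1+N\varepsilon/\delta)\big].
\]
Here $\kappa=1-(1-\eta)^d$ in case (a), and $\kappa=1$ in case (b). The right-hand side is bounded above on $B$. It decreases to $\varphi(E)$ as $\eta\downarrow0$ in case (a), and as $\varepsilon\downarrow0$ in case (b). By dominated convergence, $\EE\int_B(U_L-\varphi)_+$ tends to zero in the stated iterated limits.

\paragraph{Lower bound in case (a).}
Apply Proposition~\ref{prop:duality} with $\tau=1$, $\sigma_e=\varepsilon$, and the $m=N^2|W_\eta|=O(\eta L^d)$ on-site pairs. Given $Y,Z$ satisfying the constraints, define $p$ on $W_\eta$ by $\varepsilon e^{2p(x)}=\min_bZ_{(x,b)}$. Then $Z\ge\varepsilon e^{2p}$ and $Y\ge\varepsilon e^{-2p}$ on $W_\eta$. By \eqref{eq:DF} and Proposition~\ref{prop:shell},
\begin{equation}\label{eq:shellP}
|\Lambda|^{-1}\log\|P\|\ge(1-\eta/2)^d\varphi(E)-C\eta-o(1)
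\end{equation}
along those $L$ for which \eqref{eq:core} holds. The constant $C$ does not depend on $E$, $\eta$ or $M$. By Lemma~\ref{lem:anti}, $\EE U_L(E)$ obeys the same bound with a larger $C$.

The functions $L^{-d}\log|\det(E-H_{\Lambda\setminus W_\eta})|$ are bounded in $L^2(B)$, for the same reason as in \eqref{eq:L2}. For each $L$, condition \eqref{eq:core} therefore fails on a subset of $B$ of measure $O(M^{-2})$. This subset contributes $O(M^{-1})$ to our integrals, by the Cauchy--Schwarz inequality. On its complement we use the pointwise bound and uniform integrability. Letting $M\to\infty$ gives
\[
\liminf_{L\to\infty}\int_B\EE U_L\ge(1-\eta/2)^d\int_B\varphi-C\eta|B| .
\]
This proves (a).

\paragraph{Lower bound in case (b).}
Fix $\varepsilon$. Let $\Lambda_0$ be the sample with shape $(-\frac12,\frac12)^d$ and size $\ell$. By the same $L^2$ bound and Fatou's lemma, almost every $E$ has the following property: for each rational $\eta\in(0,1)$ there is an $M$ such that \eqref{eq:core} holds for $\Lambda_0$ for arbitrarily large $\ell$. Fix such an $E$ with $\varphi(E)$ finite. By \eqref{eq:shellP}, some monomial $S_0$ in the $O(\eta\ell^d)$ shell variables of $\Lambda_0$ has
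\[
\log|c_{S_0}|\ge|\Lambda_0|\big(\varphi(E)-C'\eta-o(1)\big)\qquad(\ell\to\infty),
\]
where $C'$ depends on $E$ and $\varepsilon$ but not on $\eta$.

Pack $\Lambda$ with translates of $\Lambda_0$ at mutual distance greater than $r$. The fraction of sites left over is $O(1/\ell)+o(1)$ as $L\to\infty$. Let $S$ consist of the translates of $S_0$ and of all diagonal variables $\xi_{uu}$ on the leftover sites. Deleting these sites decouples the cubes. So $|c_S|$ is the product of the copies of $|c_{S_0}|$ and of one factor $\varepsilon$ for each leftover index. Also $|S|=O(\eta+1/\ell)|\Lambda|$ for large $L$.

Apply the last part of Lemma~\ref{lem:anti}. Letting $L\to\infty$, then $\ell\to\infty$, then $\eta\to0$, we find $\liminf_L\EE U_L(E)\ge\varphi(E)$. Uniform integrability allows us to integrate this over $B$, which proves (b). \qed

\section{Remaining proofs}

\subsection{Proof of Proposition~\ref{prop:szego}}

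(i) Tile $\Z^d$ by cubes of side $\ell=\lfloor\sqrt L\rfloor$. Those contained in $\Lambda$ cover all but $o(L^d)$ of its sites. On such a cube, with a corner at $x_0$, take the periodic matrix with symbol $a(\nabla f(x_0/L)+ik)$. Form the direct sum of these matrices, and extend it by zero on the leftover sites.

By uniform continuity of $\nabla f$, this matrix differs from $A_{p_f}$ by a matrix of norm $o(1)$ plus a bounded matrix of rank $o(L^d)$. By Lemma~\ref{lem:rank} the two values of $F_\delta$ differ by $o(L^d)$. Each cube contributes $\ell^d$ times a Riemann sum for $R_E^\delta(\nabla f(x_0/L))$, and these sums converge uniformly because $\delta>0$. Summing over the cubes proves (i).

(ii) Combine (i) with \eqref{eq:DF} and let $\delta\downarrow0$, using monotone convergence.

(iii) By (ii) we only need the lower bound. Embed the $r$-neighborhood of $\Lambda$ in the discrete torus of side $L'=\lceil C_0L\rceil$, with $C_0$ large. Let $\widehat A$ be the periodic matrix on this torus with symbol $a(\mu+i(k+\vartheta))$. The average of $\log|\det\widehat A|$ over $\vartheta\in[0,2\pi/L']^d$ is exactly $L'^dR_E(\mu)$. Choose $\vartheta$ so that
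\[
\log|\det\widehat A|\ge L'^dR_E(\mu).
\]

Let $A_1$ and $A_2$ be the restrictions of $\widehat A$ to $\Lambda$ and to its complement. Then $A_1$ is conjugate to $A_{\mu\cdot x}$ by a diagonal unitary, which changes neither $D_W$ nor $F_\delta$. Let $W_2$ be the set of sites outside $\Lambda$ within distance $r$ of it. The matrix $G=\widehat A-A_1\oplus A_2$ is bounded and supported on $W\cup W_2$. Expanding in minors of $G$,
\[
|\det\widehat A|\le\sum_{I,J\subset W\cup W_2}\big|\det(A_1\oplus A_2)[I^c,J^c]\big|\,\big|\det G[I,J]\big| .
\]
We have $\sum_{I,J}|\det G[I,J]|^2=\det(1+G^*G)=e^{O(L^{d-1})}$. The Cauchy--Schwarz inequality and \eqref{eq:minors} now give
\[
L'^dR_E(\mu)\le D_W(A_1)+D_{W_2}(A_2)+O(L^{d-1}).
\]
By \eqref{eq:DF}, Lemma~\ref{lem:rank} and (i), for fixed $\delta\le1$,
\[
D_{W_2}(A_2)\le F_\delta(\widehat A)-F_\delta(A_1)+o(L^d)=\big(L'^d-|\Omega|L^d\big)R_E^\delta(\mu)+o(L^d).
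\]
Divide by $L^d$, let $L\to\infty$, and then let $\delta\downarrow0$. \qed

\subsection{Proof of Propositions~\ref{prop:BEC} and \ref{prop:lipschitz}}

Let $\mu$ and $\psi$ be as in Proposition~\ref{prop:BEC}, and put
\[
g_L(t)=L^{-d}D_W\big(A_{\mu\cdot x+tp_\psi}\big).
\]
By Proposition~\ref{prop:szego},
\[
g_L(0)\to|\Omega|R_E(\mu),\qquad\limsup_Lg_L(t)\le\int_\Omega R_E(\mu+t\nabla\psi)\quad(t\in\R).
\]
In particular $g_L$ is finite for large $L$. By Proposition~\ref{prop:finite} it is convex, and $g_L'(0)=L^{1-d}\mathcal I_L$. For $t>0$,
\[
\frac{g_L(0)-g_L(-t)}t\le g_L'(0)\le\frac{g_L(t)-g_L(0)}t .
\]
Let $L\to\infty$ and then $t\downarrow0$. Since $R_E$ is differentiable at $\mu$ and $\nabla\psi$ is bounded on $\Omega$, the resulting upper and lower bounds both tend to $\int_\Omega\nabla R_E(\mu)\cdot\nabla\psi$. This proves Proposition~\ref{prop:BEC}.

Now let $f\in C^1(\R^d)$, and let $\bar\mu=|\Omega|^{-1}\int_\Omega\nabla f$ be its mean gradient. Take $\psi=f-\mu\cdot x$. The tangent inequality $g_L(1)\ge g_L(0)+g_L'(0)$ gives
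\[
\liminf_LL^{-d}D_W(A_{p_f})\ge|\Omega|\big(R_E(\mu)+\nabla R_E(\mu)\cdot(\bar\mu-\mu)\big).
\]
A finite convex function is continuous, is differentiable on a dense set, and has locally bounded gradient. Letting $\mu\to\bar\mu$ through points of differentiability, we obtain
\begin{equation}\label{eq:mean}
\liminf_LL^{-d}D_W(A_{p_f})\ge|\Omega|R_E(\bar\mu).
\end{equation}

Finally, let $p_L$ be any sequence of $K$-Lipschitz functions on $W$, with $L\to\infty$. Extend them to $K$-Lipschitz functions on $\R^d$ and subtract constants so that $p_L(0)=0$. This does not change $D_W(A_{p_L})$. Every subsequence has a further subsequence along which $p_L(L\,\cdot)/L$ converges locally uniformly to a $K$-Lipschitz function $f_0$.

Given $s>0$, mollify $f_0$ to obtain a smooth $f$ with $|\nabla f|\le K$ and $|f-f_0|\le s$. By \eqref{eq:Lip} and $|W|=O(L^{d-1})$, along that subsequence,
\[
|D_W(A_{p_L})-D_W(A_{p_f})|\le C\,(s+o(1))\,L^d .
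\]
Since $|\bar\mu|\le K$, the right-hand side of \eqref{eq:mean} is at least $|\Omega|\varphi_K(E)$. Letting $s\to0$ proves Proposition~\ref{prop:lipschitz}. \qed

\subsection{Proof of Proposition~\ref{prop:shell}}

We show that an almost optimal gauge has bounded gradient on average, and then smooth it by translating the sample inside the shell. Constants here may depend on $E$, $\eta$ and $M$, but not on $L$ or $p$. Since $D_{W_\eta}(A)\le CL^d$, we may restrict the infimum to gauges with $D_{W_\eta}(A_p)\le CL^d$.

Put $\Omega'=(1-\eta/2)\Omega$, and let $\Lambda'$ and $W'$ be the corresponding sample and boundary layer. The open set
\[
\mathcal U=(1-\eta/4)\Omega\setminus(1-3\eta/4)\overline\Omega
\]
contains $\partial\Omega'$. It is connected because $\Omega$ is convex and $d\ge2$. Choose $\rho>0$ such that $\overline{\mathcal U}+[-2\rho,2\rho]^d$ lies in $\Omega\setminus(1-\eta)\overline\Omega$. For $j=1,2$ let $X_j$ be the set of lattice points in $L(\mathcal U+[-j\rho,j\rho]^d)$.

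Take $v\ne0$ and orbitals $a,b$ with $(h_v)_{ab}\ne0$. Let $X\subset X_2$ lie in a single coset of $(2r+1)\Z^d$. Consider the submatrix of $A_p$ that keeps all rows and columns of $\Lambda\setminus W_\eta$, together with the rows $(x+v,a)$ and the columns $(x,b)$ for $x\in X$. For large $L$ it is block diagonal. Its blocks are the restriction of $A_p$ to $\Lambda\setminus W_\eta$ and the numbers $-(h_v)_{ab}e^{p(x+v)-p(x)}$. Only indices in $W_\eta$ were deleted, so \eqref{eq:minors} and \eqref{eq:core} give
\[
D_{W_\eta}(A_p)\ge-ML^d-C|X|+\sum_{x\in X}\big(p(x+v)-p(x)\big).
\]
In each coset, choose $X$ to be the set where the increment is positive. Summing over the cosets gives $\sum_{x\in X_2}(p(x+v)-p(x))_+\le CL^d$. By Assumption~\ref{hyp:conn}, each unit vector $\pm e_i$ is a sum of such vectors $v$. Hence
\begin{equation}\label{eq:BV}
\sum_{x\in X_1}|p(x\pm e_i)-p(x)|\le CL^d .
\end{equation}

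Let $\bar p$ be the average of $p(\cdot+t)$ over $t\in\Z^d\cap[-\rho L,\rho L]^d$. By \eqref{eq:BV}, the increments of $\bar p$ along lattice edges in $L\mathcal U$ are bounded by a constant. The set $\partial\Omega'$ is a compact subset of the connected open set $\mathcal U$. For large $L$, any $x,y\in W'$ are therefore joined by a lattice path in $L\mathcal U$ of length at most $C|x-y|$. Thus $\bar p$ is $K'$-Lipschitz on $W'$, with $K'$ independent of $L$ and $p$.

For each of these translations $t$ we have $\Lambda'+t\subset\Lambda$, and both $W'+t$ and $\Lambda\setminus(\Lambda'+t)$ lie in $W_\eta$. Every minor that enters $D_{W'+t}$ for the sample $\Lambda'+t$ therefore also enters $D_{W_\eta}(A_p)$. Write $A'=E-H_{\Lambda'}$. Translation invariance of $H$ gives
\[
D_{W_\eta}(A_p)\ge D_{W'}\big(A'_{p(\cdot+t)}\big).
\]
Averaging over $t$ and using convexity, we get $D_{W_\eta}(A_p)\ge D_{W'}(A'_{\bar p})$. Proposition~\ref{prop:lipschitz} for $\Omega'$, together with $\varphi_{K'}\ge\varphi$, completes the proof. \qed

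\subsection{Proof of Proposition~\ref{prop:duality}}

Number the pairs in $\mathcal E$ from $1$ to $m$, and attach two variables $y_e,z_e$ to each. Define
\[
G_0(y,z)=\det(\Gamma+i\mathsf H),\qquad Y_u=\sum_{e=(u,\cdot)}y_e,\qquad Z_v=\sum_{e=(\cdot,v)}z_e .
\]
By \eqref{eq:minors}, $G_0$ is multi-affine with nonnegative coefficients. We eliminate the pairs one at a time. Writing
\[
G_{j-1}=\alpha+\beta y_j+\gamma z_j+\kappa y_jz_j,
\]
where $\alpha,\beta,\gamma,\kappa$ are polynomials in the later variables, we set $G_j=\alpha+\sigma_j^2\kappa$.

The coefficient of $y^Sz^S$ in $G_0$ is zero unless the pairs in $S$ have distinct rows and distinct columns. In that case it equals $|\det A[I^c,J^c]|^2$, where $I$ and $J$ are those rows and columns. This is $|c_S|^2\prod_{e\in S}\sigma_e^{-2}$, so $G_m=\|P\|^2$.

Call a polynomial \emph{stable} if it is identically zero, or if it has no zero with all $\operatorname{Im}y_e>0$ and all $\operatorname{Im}z_e<0$. We use two standard facts \cite{Wagner}, stated here after the substitution $z\to-z$.
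\begin{itemize}
\item The determinant of $T_0+\sum_ey_eT_e-\sum_ez_eT_e'$ is stable if $T_0$ is Hermitian and $T_e,T_e'\ge0$.
\item Stability is preserved by differentiation, and by giving a variable a real value.
\end{itemize}
Multiplying the second block row and the second block column by $i$ shows that
\[
G_0=\pm\det\begin{pmatrix}Y&-A\\-A^*&-Z\end{pmatrix},
\]
so $G_0$ is stable. Suppose $G_{j-1}$ is stable. If $\operatorname{Im}y>0$ then $\operatorname{Im}(\sigma_j^2/y)<0$, so the polynomial
\begin{equation}\label{eq:quad}
y\,G_{j-1}(y,\sigma_j^2/y)=\beta y^2+G_j\,y+\sigma_j^2\gamma
\end{equation}
is stable. Its derivative at $y=0$ is $G_j$, which is therefore stable too.

Now give positive values to the later variables. Then \eqref{eq:quad} is a real polynomial in $y$ which is zero or has only real roots. In either case $2\sigma_j\sqrt{\beta\gamma}\le G_j$. Taking the infimum over $y_j,z_j>0$ with $y_jz_j=\tau^2\sigma_j^2$, we find
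\[
\inf G_{j-1}=\alpha+\tau^2\sigma_j^2\kappa+2\tau\sigma_j\sqrt{\beta\gamma}\le(1+\tau)\,G_j .
\]
By induction,
\[
\|P\|^2=G_m\ge(1+\tau)^{-m}\inf\big\{G_0(y,z):\ y_e,z_e>0,\ y_ez_e=\tau^2\sigma_e^2\big\}.
\]
For such $y,z$ and each $e=(u,v)$, we have $Y_uZ_v\ge y_ez_e=\tau^2\sigma_e^2$. This proves the proposition. \qed

\begin{thebibliography}{99}\small

\bibitem{YW} S.~Yao and Z.~Wang, Edge states and topological invariants of non-Hermitian systems, Phys. Rev. Lett. 121, 086803 (2018).

\bibitem{YM} K.~Yokomizo and S.~Murakami, Non-Bloch band theory of non-Hermitian systems, Phys. Rev. Lett. 123, 066404 (2019).

\bibitem{SS} P.~Schmidt and F.~Spitzer, The Toeplitz matrices of an arbitrary Laurent polynomial, Math. Scand. 8, 15 (1960).

\bibitem{Hirschman} I.~I.~Hirschman, The spectra of certain Toeplitz matrices, Illinois J. Math. 11, 145 (1967).

\bibitem{Widom} H.~Widom, Asymptotic behavior of block Toeplitz matrices and determinants, Adv. Math. 13, 284 (1974).

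\bibitem{ZYF} K.~Zhang, Z.~Yang and C.~Fang, Universal non-Hermitian skin effect in two and higher dimensions, Nat. Commun. 13, 2496 (2022).

\bibitem{WSW} H.-Y.~Wang, F.~Song and Z.~Wang, Amoeba formulation of non-Bloch band theory in arbitrary dimensions, Phys. Rev. X 14, 021011 (2024).

\bibitem{XXH} Y.~Xiong, Z.-Y.~Xing and H.~Hu, Non-Hermitian skin effect in arbitrary dimensions: non-Bloch band theory and classification, arXiv:2407.01296.

\bibitem{CKP} H.~Cohn, R.~Kenyon and J.~Propp, A variational principle for domino tilings, J. Amer. Math. Soc. 14, 297 (2001).

\bibitem{KOS} R.~Kenyon, A.~Okounkov and S.~Sheffield, Dimers and amoebae, Ann. of Math. 163, 1019 (2006).

\bibitem{GK} I.~Ya.~Goldsheid and B.~A.~Khoruzhenko, Distribution of eigenvalues in non-Hermitian Anderson models, Phys. Rev. Lett. 80, 2897 (1998).

\bibitem{BPZ} A.~Basak, E.~Paquette and O.~Zeitouni, Spectrum of random perturbations of Toeplitz matrices with finite symbols, Trans. Amer. Math. Soc. 373, 4999 (2020).

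\bibitem{SV} J.~Sj\"ostrand and M.~Vogel, General Toeplitz matrices subject to Gaussian perturbations, Ann. Henri Poincar\'e 22, 49 (2021).

\bibitem{JTD} L.~Jezequel, C.~Tauber and P.~Delplace, Estimating bulk and edge topological indices in finite open chiral chains, arXiv:2203.17099.

\bibitem{Gurvits} L.~Gurvits, Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all, Electron. J. Combin. 15, R66 (2008).

\bibitem{AO} N.~Anari and S.~Oveis Gharan, A generalization of permanent inequalities and applications in counting and optimization, Proc. STOC (2017).

\bibitem{StV} D.~Straszak and N.~K.~Vishnoi, Real stable polynomials and matroids: optimization and counting, Proc. STOC (2017).

\bibitem{PR} M.~Passare and H.~Rullg\aa rd, Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope, Duke Math. J. 121, 481 (2004).

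\bibitem{LLMG} L.~Li, C.~H.~Lee, S.~Mu and J.~Gong, Critical non-Hermitian skin effect, Nat. Commun. 11, 5491 (2020).

\bibitem{Wagner} D.~G.~Wagner, Multivariate stable polynomials: theory and applications, Bull. Amer. Math. Soc. 48, 53 (2011).

\end{thebibliography}

\end{document}
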